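\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Strictly convex subspaces of Banach spaces\\ which do not contain $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Banach space is polyhedral if the unit ball of each of its finite dimensional
subspaces is a polytope. Klee showed that $c_0$ is polyhedral. Lindenstrauss
showed that no infinite dimensional dual space is, and Fonf that every infinite
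dimensional polyhedral space contains a copy of $c_0$.

Thus an infinite dimensional space without $c_0$ has a finite dimensional section
which is not a polytope. Such a section may still have flat pieces in every open
part of its boundary. Even for reflexive spaces it has been unknown whether some
section of dimension at least two is \emph{strictly convex}, that is, has no line
segment in its boundary.

Aliaga, Dantas, Guerrero-Viu, Jung and Rold\'an asked whether every infinite
dimensional reflexive space has a strictly convex subspace of dimension two. We
prove that it does. Indeed every infinite dimensional Banach space without $c_0$,
real or complex, has a strictly convex linear subspace of infinite dimension. One
cannot ask for this subspace to be closed: we give an equivalent norm on Hilbert
space for which no closed subspace or quotient of infinite dimension is strictly
convex. The unit sphere of this norm has segments in every direction, and the
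space has no nonzero Chebyshev subspace of infinite codimension.
\end{abstract}

\section{Introduction.}\label{s:intro}

The results on polyhedral spaces mentioned above are in Klee \cite{Klee},
Lindenstrauss \cite{Lin} and Fonf \cite{Fonf}. Strictly convex subspaces of
$\ell_1$, with its usual norm, are constructed by Kadets and Fonf \cite{KF}. The
problem solved here is Question 4.11 of \cite{ADGJR}. It arose from a theorem of
that paper: if $\mu$ is not purely atomic, $Y^*$ has the Radon--Nikod\'ym property,
and $Y$ has a strictly convex subspace of dimension two, then some element of
$L_1(\mu)\widehat\otimes_\pi Y$ fails to attain its projective norm.

We use two substantial results without proof, one of Bessaga and Pe\l czy\'nski
\cite{BP} and one of Odell and Schlumprecht \cite{OS}. Each is stated where it is
needed. The iterated limits of \S\ref{s:limits} are a form of the types of Krivine
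and Maurey \cite{KM}, and the minimality argument in Lemma \ref{l:M} is of the kind
used by Ellis \cite{Ellis} to find idempotents. The device of listing the finitely
supported rational functionals infinitely often, and making one very small
perturbation for each entry, is used by Read \cite{Read} to renorm $c_0$; his norm
is strictly convex \cite{KLM}. In our first theorem the norm is given, and it is an
operator into the space that we perturb.

The scalar field $\K$ is $\R$ or $\C$, except in Theorem \ref{t:B} and its proof,
where it is $\R$. A normed space is strictly convex if and only if
$\nm{x+y}<\nm x+\nm y$ whenever $x,y$ are linearly independent over $\K$. We write
$|\cdot|$ for the usual norm of $\ell_2$ and of its dual, $(e_i)$ for the unit
vectors, $E_k$ for the span of $e_1,\dots,e_k$ (so $E_0=\{0\}$), and
$c_{00}=\bigcup_kE_k$. An operator or functional on $E_k$ is extended to $\ell_2$
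by letting it vanish on $E_k^\perp$.

Fix a sequence $(v_k)_{k\ge1}$ of functionals on $\ell_2$ in which each finitely
supported functional with rational (or complex rational) coefficients occurs
infinitely often. Put
\begin{equation}\label{e:D}
D_k=\bigl\{(a,b)\in E_k\times E_k:\ |a|,|b|\le k,\ \ |v_k(a)|\ge1,\ \
|v_k(a+b)|\le\tfrac1{32}\bigr\}.
\end{equation}
These sets are compact. Every linearly independent pair $a,b\in c_{00}$ belongs to
one of them, as we see by approximating a finitely supported functional $v$ with
$v(a)=2$ and $v(a+b)=0$. For an operator $T$ from $\ell_2$ to a Banach space, write
\[
\Delta_T(a,b)=\nm{Ta}+\nm{Tb}-\nm{T(a+b)}.
\]
We shall find a $T$ for which $\Delta_T$ is positive on every $D_k$, and so prove
our main theorem.

\begin{thm}\label{t:A}
Let $X$ be an infinite dimensional Banach space with no subspace isomorphic to
$c_0$. Then there is an injective linear map $T:c_{00}\to X$ whose range, with the
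norm of $X$, is strictly convex. In particular $X$ has strictly convex subspaces of
every finite dimension.
\end{thm}

This answers the question of \cite{ADGJR}, and shows that the theorem quoted from
that paper applies to every infinite dimensional reflexive $Y$. It also strengthens
Fonf's theorem: if the unit sphere of each two dimensional subspace of $X$ contains
even one segment, then every closed infinite dimensional subspace of $X$ contains
$c_0$. The space $c_0$ itself shows that the hypothesis cannot be omitted.

Our second theorem shows that the subspace in Theorem \ref{t:A} cannot in general
be closed. Recall that a closed subspace $Y$ is \emph{Chebyshev} if each point of
the space has exactly one nearest point in $Y$. Segments are always understood to
have positive length.

\begin{thm}\label{t:B}
For each $\eps>0$ there is a uniformly smooth norm on real $\ell_2$, satisfying
$\nm x\le|x|\le(1+\eps)\nm x$, such that:
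\begin{enumerate}
\item[(a)] no closed subspace or quotient of infinite dimension is strictly convex;
\item[(b)] the unit sphere contains a segment in every direction;
\item[(c)] no nonzero closed subspace of infinite codimension is Chebyshev.
\end{enumerate}
\end{thm}

Part (b) contrasts with the theorem of Ewald, Larman and Rogers \cite{ELR} that, in
finite dimensions, the directions of the segments in the boundary of a convex body
form a null set. Part (c) gives a separable reflexive space with no nonzero finite
dimensional Chebyshev subspace.

\section{Limits along weakly null ultrafilters.}\label{s:limits}

Until the end of \S\ref{s:proofA}, $X$ is as in Theorem \ref{t:A} and $S$ is its
unit sphere. The ultrafilters on the set $S$ form a compact space in which each set
$\{p:A\in p\}$, $A\subset S$, is closed. Let $\cW$ consist of those ultrafilters
which contain $S\cap U$ for every weak neighbourhood $U$ of zero. Then $\cW$ is
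closed, and it is nonempty because $X$ is infinite dimensional. A statement holds
for \emph{$p$-most} $s$ if the set of $s\in S$ for which it holds belongs to $p$.

For $x\in X$, $t_1,\dots,t_N\in\K$ and $p_1,\dots,p_N\in\cW$, define
\begin{equation}\label{e:bracket}
[x;\,t_1p_1,\dots,t_Np_N]=\lim_{s_1\to p_1}\cdots\lim_{s_N\to p_N}
\nm{x+t_1s_1+\dots+t_Ns_N}.
\end{equation}
We call the formal list $t_1p_1,\dots,t_Np_N$ a \emph{string}. Its order matters,
and an ultrafilter may occur in it more than once. A string is multiplied by a
scalar by multiplying all its coefficients. For the empty string, \eqref{e:bracket}
means $\nm x$.

\begin{lemma}\label{l:basic}
Let $p,p_1,\dots,p_N\in\cW$.
\begin{enumerate}
\item[(a)] The expression \eqref{e:bracket} is a seminorm in
$(x,t_1,\dots,t_N)\in X\times\K^N$, and is at most $\nm x+\sum_j|t_j|$. Terms with
coefficient zero have no effect on it.
\item[(b)] Deleting terms from the string does not increase \eqref{e:bracket}.
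\item[(c)] As $s\to p_1$, the quantity $[x+t_1s;\,t_2p_2,\dots,t_Np_N]$ converges
to \eqref{e:bracket} uniformly on compact subsets of $X\times\K^N$.
\item[(d)] If $[x;tp]>\nm x$ and $\lambda\ge1$, then $[x;\lambda tp]>\nm x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate, and (d) follows by convexity. For (b), the function
$\phi(z)=[z;\,t_{j+1}p_{j+1},\dots,t_Np_N]$ is convex and continuous, hence weakly
lower semicontinuous. So $\lim_{s_j\to p_j}\phi(z+t_js_j)\ge\phi(z)$. Put
$z=x+\sum_{i<j}t_is_i$ and take the remaining limits; this shows that the $j$th
term may be deleted. In (c), pointwise convergence is the definition. By (a) the
functions concerned have a common Lipschitz constant, so the convergence is uniform
on compact sets.
\end{proof}

\section{Using the Bessaga--Pe\l czy\'nski theorem.}\label{s:BP}

We need unit vectors $s$ with the following property: wherever a step along $s$
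raises the norm appreciably, a much shorter step along some fixed $q\in\cW$ raises
it further.

\begin{defn}\label{d:cont}
A \emph{test} is a triple $\tau=(C,R,\delta)$, where $C\subset X$ is compact and
$R,\delta>0$. We say that $q\in\cW$ \emph{continues} $s\in S$ for the test $\tau$
if, whenever $x\in C$ and $|t|\le R$,
\[
\nm{x+ts}\ge\nm x+\delta\quad\Longrightarrow\quad[x+ts;\,\delta tq]>\nm{x+ts}.
\]
\end{defn}

By Lemma \ref{l:basic}(d), this condition becomes stronger when $C$ and $R$ are
increased and $\delta$ is decreased. So any finite number of tests can be replaced
by a single one.

The theorem of Bessaga and Pe\l czy\'nski \cite{BP} says that, in a Banach space
without $c_0$, a series converges if the set of all its finite subsums is bounded.
The next lemma is the only place where we use the absence of $c_0$.

\begin{lemma}\label{l:cont}
Let $q\in\cW$, let $\tau=(C,R,\delta)$ be a test, and let $U$ be a weak
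neighbourhood of zero. Then there is an $s\in S\cap U$ which $q$ continues for
$\tau$.
\end{lemma}

\begin{proof}
Put $h=\delta/2$. Choose a finite set $\Phi\subset X^*$ such that $U$ contains
every $z$ with $|f(z)|<1$ for all $f\in\Phi$. We choose $w_1,w_2,\ldots\in S$ in
turn, writing $w_I=h\sum_{i\in I}w_i$ for finite sets $I$. We require that
$h|f(w_j)|<2^{-j}$ for $f\in\Phi$, and that
\begin{align}
\nm{z+thw_j}&\le[z;\,thq]+4^{-j}h,\label{e:w1}\\
[z+thw_j;\,2thq]&\ge[z;\,2thq]-4^{-j}h\label{e:w2}
\end{align}
whenever $|t|\le R$ and $z=x+tw_I$, with $x\in C$ and $I\subset\{1,\dots,j-1\}$.
These pairs $(z,t)$ form a compact set. As $w_j\to q$, the left side of
\eqref{e:w2} tends to $[z;\,thq,2thq]$, which is at least $[z;\,2thq]$. So by
Lemma \ref{l:basic}(c), $q$-most $w_j$ meet all the requirements.

The series $\sum w_j$ diverges, so its finite subsums are unbounded. Choose
$I=\{j_1<\dots<j_n\}$ with $\lambda=\nm{w_I}\ge1$, and put $s=w_I/\lambda$. Then
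$s\in S\cap U$.

Let $x\in C$ and $|t_0|\le R$, and suppose that $\nm{x+t_0s}\ge\nm x+\delta$. Put
$t=t_0/\lambda$, and for $0\le l\le n$ put
\[
z_l=x+tw_{\{j_1,\dots,j_l\}},\qquad g_l=[z_l;\,2thq]-\nm{z_l}\ge0.
\]
Thus $z_0=x$ and $z_n=x+t_0s$. By convexity,
$[z_{l-1};\,thq]\le\nm{z_{l-1}}+g_{l-1}/2$. Since $j_l\ge l$, \eqref{e:w1} gives
\begin{equation}\label{e:incr}
\nm{z_l}-\nm{z_{l-1}}\le\tfrac12g_{l-1}+4^{-l}h.
\end{equation}
Combining this with \eqref{e:w2}, we get $g_l\ge\frac12g_{l-1}-2\cdot4^{-l}h$, that
is,
\[
g_{l-1}\le2g_l+4\cdot4^{-l}h.
\]
If $g_n=0$, downward induction gives $g_l\le2\cdot4^{-l}h$ for every $l$. Then
\eqref{e:incr} yields
\[
\nm{z_n}-\nm{z_0}\le\sum_{l=1}^n5\cdot4^{-l}h<\tfrac53h<\delta,
\]
contrary to our supposition. So $g_n>0$. As $\delta t_0=\lambda\cdot2th$, Lemma
\ref{l:basic}(d) gives $[z_n;\,\delta t_0q]>\nm{z_n}$, as required.
\end{proof}

We shall have to take infinitely many such steps. The next lemma provides a set of
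ultrafilters within which this can be done.

\begin{lemma}\label{l:M}
There is a nonempty set $\cM\subset\cW$ with the following property. If $p\in\cM$
and $\tau$ is a test, then for $p$-most $s$ there is a $q\in\cM$ which continues
$s$ for $\tau$.
\end{lemma}

\begin{proof}
For $\cN\subset\cW$, let $A(\cN,\tau)$ be the set of $s\in S$ which are continued
for $\tau$ by some member of $\cN$. Define
\[
\cN'=\{p\in\cW:\ A(\cN,\tau)\in p\text{ for every test }\tau\}.
\]
This set is closed, and $\cN_1\subset\cN_2$ implies $\cN_1'\subset\cN_2'$. If $\cN$
is nonempty, Lemma \ref{l:cont} and the remark after Definition \ref{d:cont} show
that the sets $A(\cN,\tau)\cap U$ have the finite intersection property, as $\tau$
runs over the tests and $U$ over the weak neighbourhoods of zero. Any ultrafilter
containing them all lies in $\cN'$. So $\cN'$ is nonempty.

Consider the family of nonempty closed sets $\cN\subset\cW$ with $\cN'\subset\cN$.
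It contains $\cW$. By compactness and monotonicity it contains the intersection of
any chain of its members. So it has a minimal member $\cM$. Since
$\cM'\subset\cM$ we have $\cM''\subset\cM'$, and thus $\cM'$ is also in the family.
Hence $\cM'=\cM$, which proves the lemma.
\end{proof}

We fix such a set $\cM$.

\section{Perturbing an operator.}\label{s:pert}

\begin{defn}\label{d:scheme}
Let $T:E_k\to X$ be linear. A \emph{scheme} for $T$ is a finite list
$(u_j,p_j)_{j=1}^N$, with $u_j\in E_k^*$ and $p_j\in\cM$, such that for each nonzero
$a\in E_k$ there is a $j$ with
\begin{equation}\label{e:scheme}
[Ta;\,u_j(a)p_j]>\nm{Ta}.
\end{equation}
Its \emph{length} is $N$ and its \emph{size} is $\sum_j|u_j|$.
\end{defn}

It is enough to check \eqref{e:scheme} when $|a|=1$, and a scheme remains a scheme
if further members are added to it. We write $u\otimes s$ for the operator
$a\mapsto u(a)s$. A scheme describes a perturbation of $T$. We now show that this
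perturbation can be carried out so that the new operator has an arbitrarily small
scheme.

\begin{lemma}\label{l:exec}
Let $k\ge1$, let $(u_j,p_j)_{j=1}^N$ be a scheme for $T:E_k\to X$, and let
$\gamma>0$. Then there are $s_1,\dots,s_N\in S$ such that
$T'=T+\sum_ju_j\otimes s_j$ has a scheme of length $N$ and size at most $\gamma$,
and
\begin{equation}\label{e:approx}
\Bigl|\,\nm{T'a}-[Ta;\,u_1(a)p_1,\dots,u_N(a)p_N]\,\Bigr|\le\gamma|a|
\qquad(a\in E_k).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\beta>0$ with $\beta\sum_j|u_j|\le\gamma$, and let $\Sigma$ be the unit
sphere of $E_k$. Put $T_0=T$. For $i=1,\dots,N$ we choose $s_i\in S$ and
$q_i\in\cM$, and put $T_i=T_{i-1}+u_i\otimes s_i$. We do this so that the list
\[
\mathcal L_i:\quad(\beta u_1,q_1),\dots,(\beta u_i,q_i),
(u_{i+1},p_{i+1}),\dots,(u_N,p_N)
\]
is a scheme for $T_i$, and so that the functions
\[
\nu_i(a)=[T_ia;\,u_{i+1}(a)p_{i+1},\dots,u_N(a)p_N]
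\]
satisfy $|\nu_i-\nu_{i-1}|\le\gamma/N$ on $\Sigma$. The lemma then holds with
$T'=T_N$.

Suppose that $\mathcal L_{i-1}$ is a scheme for $T_{i-1}$. By compactness there is
a $\delta\in(0,\beta]$ such that, for each $a\in\Sigma$, some member $(v,r)$ of
$\mathcal L_{i-1}$ satisfies
\begin{equation}\label{e:witness}
[T_{i-1}a;\,v(a)r]\ge\nm{T_{i-1}a}+2\delta.
\end{equation}
By Lemma \ref{l:basic}(b) and (c), for $p_i$-most $s_i$ we have
$|\nu_i-\nu_{i-1}|\le\gamma/N$ on $\Sigma$, and also
\begin{align}
\nm{T_ia}&\ge[T_{i-1}a;\,u_i(a)p_i]-\delta,\label{e:alpha}\\
[T_ia;\,v(a)r]&\ge[T_{i-1}a;\,v(a)r]-\delta\label{e:beta}
\end{align}
for every $a\in\Sigma$ and every member $(v,r)$ of $\mathcal L_{i-1}$. By Lemma
\ref{l:M} we can choose such an $s_i$ together with a $q_i\in\cM$ which continues
it for the test $(T_{i-1}\Sigma,\,|u_i|+1,\,\delta)$.

Let $a\in\Sigma$. If $\nm{T_ia}\ge\nm{T_{i-1}a}+\delta$, then the choice of $q_i$
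and Lemma \ref{l:basic}(d) give $[T_ia;\,\beta u_i(a)q_i]>\nm{T_ia}$. Suppose
instead that $\nm{T_ia}<\nm{T_{i-1}a}+\delta$, and take $(v,r)$ as in
\eqref{e:witness}. By \eqref{e:alpha} it is not the $i$th member of
$\mathcal L_{i-1}$, so it belongs to $\mathcal L_i$. By \eqref{e:beta},
\[
[T_ia;\,v(a)r]\ge\nm{T_{i-1}a}+\delta>\nm{T_ia}.
\]
Thus $\mathcal L_i$ is a scheme for $T_i$.
\end{proof}

Next we lengthen the scheme before carrying it out, so as to make the triangle
inequality strict on $D_k$. Let $\Omega=\{\pm1\}$ if $\K=\R$, and
$\Omega=\{\pm1,\pm\mathrm i\}$ if $\K=\C$. List $\Omega$ as
$\omega_1,\dots,\omega_m$. Then $m\le4$, and the convex hull of $\Omega$ contains
every scalar of modulus at most $\frac12$. Define constants
\begin{equation}\label{e:const}
N_0=0,\qquad N_k=(1+m^2)(N_{k-1}+1),\qquad
L_k=2+32m^2(N_{k-1}+1)^2k|v_k|.
\end{equation}
The point of the following lemma is that $\eta$ does not depend on $\gamma$.

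\begin{lemma}\label{l:strict}
Let $k\ge1$ and $\eps>0$. Suppose that $T:E_{k-1}\to X$ has a scheme of length
$N_{k-1}$ and size at most $\eps$. Then there is an $\eta>0$ such that, for every
$\gamma>0$, some $T':E_k\to X$ has the following properties:
\begin{enumerate}
\item[(i)] $\nm{T'-T}\le L_k\eps$;
\item[(ii)] $T'$ has a scheme of length $N_k$ and size at most $\gamma$;
\item[(iii)] $\Delta_{T'}(a,b)\ge\eta$ for all $(a,b)\in D_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $T$ and the functionals of its scheme as defined on $E_k$, vanishing at
$e_k$. Append a member $(\eps e_k^*,p)$, with any $p\in\cM$. This member satisfies
\eqref{e:scheme} when $a$ is a nonzero multiple of $e_k$, and the old members deal
with every other nonzero $a$. So we have a scheme $(u_j,p_j)_{j=1}^M$ for
$T:E_k\to X$, of length $M=N_{k-1}+1$ and size at most $2\eps$.

Let $v$ be the restriction of $v_k$ to $E_k$, and put $K=32Mk\eps$. Let $P$ be the
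string consisting of the $mM$ terms $\omega p_j$ ($\omega\in\Omega$,
$1\le j\le M$), in some fixed order. Define a seminorm on $E_k\times\K$ by
\[
F(a,t)=[Ta;\ u_1(a)p_1,\dots,u_M(a)p_M,\ Kt\omega_1P,\dots,Kt\omega_mP],
\]
and put $\nu(a)=F(a,v(a))$. We claim that
\begin{equation}\label{e:claim}
\nu(a)+\nu(b)-\nu(a+b)>0\qquad((a,b)\in D_k).
\end{equation}

Fix $(a,b)\in D_k$ and put $x=Ta$. Deleting terms, we have
$[x;\,Kv(a)\omega P]\le\nu(a)$ for each $\omega\in\Omega$. Since $|v(a)|\ge1$,
convexity gives
\begin{equation}\label{e:P}
[x;\,tP]\le\nu(a)\qquad(|t|\le K/2).
\end{equation}
Take $t=K/2$, delete all terms but one, and use convexity again. This gives
\begin{equation}\label{e:p}
[x;\,tp_j]\le\nu(a)\qquad(|t|\le K/4,\ 1\le j\le M).
\end{equation}
Now $4M|u_j(a)|\le8Mk\eps=K/4$. In particular, \eqref{e:p} and \eqref{e:scheme}
show that $\nu(a)>\nm x$.

Put $t=v(a+b)$. Then $4mK|t|\le K/2$, by \eqref{e:D}. Using Lemma
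\ref{l:basic}(a), and then \eqref{e:P} and \eqref{e:p}, we find that
\begin{align*}
F(a,t)&\le\frac12\nm x+\frac1{4M}\sum_{j=1}^M[x;\,4Mu_j(a)p_j]
+\frac1{4m}\sum_{l=1}^m[x;\,4mKt\omega_lP]\\
&\le\tfrac12\nm x+\tfrac12\nu(a)<\nu(a).
\end{align*}
Also $F(b,0)\le\nu(b)$, by deletion of terms. Hence
\[
\nu(a+b)=F(a+b,t)\le F(a,t)+F(b,0)<\nu(a)+\nu(b),
\]
which is \eqref{e:claim}.

By compactness there is an $\eta>0$ such that the left side of \eqref{e:claim} is
at least $2\eta$ on $D_k$. Let $\gamma$ be given; we may assume that
$4k\gamma\le\eta$. Append to our scheme the $m^2M$ members $(K\omega_l\omega v,p_j)$,
in the order in which they occur in the definition of $F$. The resulting scheme for
$T$ has length $(1+m^2)M=N_k$, and its size is at most
\[
2\eps+m^2MK|v_k|=L_k\eps.
\]
Apply Lemma \ref{l:exec} to it. We obtain a $T'$ satisfying (i) and (ii), for which
\eqref{e:approx} reads $\bigl|\nm{T'a}-\nu(a)\bigr|\le\gamma|a|$. On $D_k$ we have
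$|a|+|b|+|a+b|\le4k$, so $\Delta_{T'}(a,b)\ge2\eta-4k\gamma\ge\eta$.
\end{proof}

\section{Proof of Theorem \ref{t:A}}\label{s:proofA}

We construct operators $T_k:E_k\to X$ and numbers $\rho_k>0$ such that $T_k$ has a
scheme of length $N_k$ and size at most $\rho_k/(2L_{k+1})$. Begin with $T_0=0$,
the empty scheme, and $\rho_0=1$.

Given $T_{k-1}$ and $\rho_{k-1}$, apply Lemma \ref{l:strict} with
$\eps=\rho_{k-1}/(2L_k)$, and let $\eta_k$ be the number it provides. Put
\[
\rho_k=\min\Bigl\{\frac{\rho_{k-1}}2,\ \frac{\eta_k}{8k}\Bigr\},
\]
and let $T_k$ be the operator which the lemma gives for
$\gamma=\rho_k/(2L_{k+1})$. Then $T_k$ has a scheme of the required kind,
$\nm{T_k-T_{k-1}}\le\rho_{k-1}/2$, and $\Delta_{T_k}\ge\eta_k$ on $D_k$.

The operators $T_k$ converge in norm to an operator $T:\ell_2\to X$, with
$\nm{T-T_k}\le\sum_{l\ge k}\rho_l/2\le\rho_k$. For $(a,b)\in D_k$ it follows that
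\[
\Delta_T(a,b)\ge\eta_k-4k\rho_k\ge\eta_k/2>0.
\]
So $\Delta_T(a,b)>0$ for every linearly independent pair $a,b\in c_{00}$. If $Ta=0$
then $\Delta_T(a,b)=0$ for all $b$; therefore $T$ is injective on $c_{00}$. The
triangle inequality is strict for every linearly independent pair in $T(c_{00})$,
so this space is strictly convex. \qed

\section{Using the distortion of Hilbert space.}\label{s:dist}

We turn to Theorem \ref{t:B}; the scalars are now real. Odell and Schlumprecht
\cite[\S3]{OS} proved that there are subsets $C_1,C_2,\dots$ of the unit sphere of
$\ell_2$, and numbers $\eps_n\to0$, with the following two properties. Each $C_n$
is at distance zero from the unit sphere of every closed infinite dimensional
subspace; and $|\ip c{c'}|\le\eps_{\min(n,n')}$ whenever $c\in C_n$, $c'\in C_{n'}$
and $n\ne n'$. Discarding finitely many of the sets, and replacing $C_n$ by
$C_n\cup-C_n$, we may assume that
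\begin{equation}\label{e:sep}
C_n=-C_n,\qquad|c-c'|\ge1\quad(c\in C_n,\ c'\in C_{n'},\ n\ne n').
\end{equation}

We use these sets to record an infinite sequence of integers in the tails of one
vector. Put $r_k=1000^{-k}$ and $\sigma=1/100$, and let $Q_i$ be the orthogonal
projection onto $E_i^\perp$.

\begin{defn}\label{d:label}
Let $k,n\ge1$. A unit vector $x\in\ell_2$ has \emph{label $n$ at level $k$} if
$|Q_ix-r_kc|\le\sigma r_k$ for some $i$ and some $c\in C_n$.
\end{defn}

\begin{lemma}\label{l:stable}
Suppose that $x,x'$ have labels $n,n'$ respectively at level $k$, and that
$|x-x'|\le\sigma r_k$. Then $n=n'$.
\end{lemma}

\begin{proof}
Write $r=r_k$, and take $i,c$ and $i',c'$ as in the definition. By symmetry we may
assume that $i\le i'$. We have $|Q_ix|\le(1+\sigma)r$. Also
$|Q_{i'}x-rc'|\le2\sigma r$, so $|Q_{i'}x|\ge(1-2\sigma)r$. By Pythagoras' theorem,
\[
|Q_ix-Q_{i'}x|^2=|Q_ix|^2-|Q_{i'}x|^2\le6\sigma r^2<(r/4)^2.
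\]
Hence $|c-c'|\le\sigma+\frac14+2\sigma<1$, and \eqref{e:sep} gives $n=n'$.
\end{proof}

\begin{lemma}\label{l:labels}
Let $Z\subset\ell_2$ be a closed infinite dimensional subspace, and let
$(n_k)_{k\ge1}$ be any sequence of positive integers. Then some unit vector
$x\in Z$ has label $n_k$ at level $k$ for every $k$.
\end{lemma}

\begin{proof}
Take a unit vector $z_0\in Z$. Given $z_0,\dots,z_{k-1}$, choose $i_k$ so large that
$\sum_{l<k}|Q_{i_k}z_l|\le r_k/1000$. The subspace $Z\cap E_{i_k}^\perp$ is infinite
dimensional, so it contains a unit vector $z_k$ with $|z_k-c_k|\le1/1000$ for some
$c_k\in C_{n_k}$. The vector $w=\sum_{k\ge1}r_kz_k$ has norm less than $1$. So there
is a $\lambda\in[0,2]$ such that $x=\lambda z_0+w$ is a unit vector. Then $x\in Z$,
and
\[
|Q_{i_k}x-r_kc_k|\le2\sum_{l<k}|Q_{i_k}z_l|+r_k|z_k-c_k|+\sum_{l>k}r_l
\le\Bigl(\frac3{1000}+\frac1{999}\Bigr)r_k<\sigma r_k.\qedhere
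\]
\end{proof}

Let $(d_n)$ be a dense sequence in the unit sphere of $\ell_2$. Let $\Gamma$ be the
set of pairs $(x,y)$ of orthogonal unit vectors such that, for every $k\ge1$, the
vector $x$ has a label $n$ at level $k$ with $|y-d_n|\le r_{k+1}^2$. If
$(x,y)\in\Gamma$ then $(-x,y)\in\Gamma$, by \eqref{e:sep}. Put
$\Lambda=2\cdot10^{10}$.

\begin{lemma}\label{l:Gamma}
\begin{enumerate}
\item[(a)] For every unit vector $y$ and every closed infinite dimensional subspace
$Z$, there is an $x\in Z$ with $(x,y)\in\Gamma$.
\item[(b)] If $(x,y),(x',y')\in\Gamma$, then $|\ip x{y'}|\le\Lambda|x-x'|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose $n_k$ with $|y-d_{n_k}|\le r_{k+1}^2$, and apply Lemma
\ref{l:labels} to $Z\cap y^\perp$.

For (b), put $d=|x-x'|$. Since $\ip x{y'}=\ip x{y'-y}$, it is enough to show that
$|y-y'|\le\Lambda d^2$. By Lemma \ref{l:stable}, if $k\ge1$ and $d\le\sigma r_k$
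then $|y-y'|\le2r_{k+1}^2$. When $d=0$ this gives $y=y'$. When
$\sigma r_{k+1}<d\le\sigma r_k$ for some $k\ge1$, it gives
$|y-y'|\le2\sigma^{-2}d^2\le\Lambda d^2$. In the remaining case
$d>\sigma r_1=10^{-5}$, and then $|y-y'|\le2\le\Lambda d^2$.
\end{proof}

\section{Proof of Theorem \ref{t:B}}\label{s:proofB}

Put $\kappa=\min\{\eps,1/(2\Lambda)\}$. Let $B_0$ be the Euclidean unit ball, and let
$B_1$ be the closed convex hull of $B_0$ and all the points $x\pm\kappa y$ with
$(x,y)\in\Gamma$. The set $B=\frac12(B_0+B_1)$ is convex, symmetric and weakly
compact, and $B_0\subset B\subset(1+\eps)B_0$. Let $\nm\cdot$ be the norm whose unit
ball is $B$. Its dual norm is the average of the Euclidean norm and another
equivalent norm, and so is uniformly convex. Thus $\nm\cdot$ is uniformly smooth.

Let $(x,y)\in\Gamma$. For every $(x',y')\in\Gamma$, Lemma \ref{l:Gamma}(b) gives
\[
\ip x{x'\pm\kappa y'}\le1-\tfrac12|x-x'|^2+\kappa\Lambda|x-x'|^2\le1.
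\]
So the functional $\ip x\cdot$ is at most $1$ on $B_1$, and hence on $B$. If
$|t|\le\kappa/2$, the point $x+ty=\frac12\bigl(x+(x+2ty)\bigr)$ lies in $B$, and the
functional equals $1$ there. Therefore
\begin{equation}\label{e:segment}
\ip xz\le\nm z\quad(z\in\ell_2),\qquad\nm{x+ty}=1\quad(|t|\le\kappa/2).
\end{equation}
By Lemma \ref{l:Gamma}(a), any unit vector can play the part of $y$. This proves
(b).

Let $Z$ be a closed infinite dimensional subspace. Choose a unit vector $y\in Z$,
and then $x\in Z$ with $(x,y)\in\Gamma$. By \eqref{e:segment}, $Z$ is not strictly
convex. Moreover $\ip x\cdot$ vanishes on $Z^\perp$, so the points $x+ty$,
$|t|\le\kappa/2$, have distinct images of norm one in $\ell_2/Z^\perp$. Every
infinite dimensional quotient is of this form. This proves (a).

Finally, let $Y\ne\{0\}$ be a closed subspace of infinite codimension. Choose a unit
vector $y\in Y$, and then $x\in Y^\perp$ with $(x,y)\in\Gamma$. For $z\in Y$ we have
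$\nm{x-z}\ge\ip x{x-z}=1$. By \eqref{e:segment}, equality holds at every $z=ty$ with
$|t|\le\kappa/2$. So $x$ has infinitely many nearest points in $Y$, which proves
(c). \qed

\begin{thebibliography}{99}

\bibitem{ADGJR} R.~J. Aliaga, S.~Dantas, J.~Guerrero-Viu, M.~Jung and
\'O.~Rold\'an, \emph{Integral representations of projective norm-attaining
tensors}, preprint (2026), arXiv:2602.23796.

\bibitem{BP} C.~Bessaga and A.~Pe\l czy\'nski, \emph{On bases and unconditional
convergence of series in Banach spaces}, Studia Math. 17 (1958), 151--164.

\bibitem{Ellis} R.~Ellis, \emph{Distal transformation groups}, Pacific J. Math. 8
(1958), 401--405.

\bibitem{ELR} G.~Ewald, D.~G. Larman and C.~A. Rogers, \emph{The directions of the
line segments and of the $r$-dimensional balls on the boundary of a convex body in
Euclidean space}, Mathematika 17 (1970), 1--20.

\bibitem{Fonf} V.~P. Fonf, \emph{Polyhedral Banach spaces}, Mat. Zametki 30 (1981),
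627--634.

\bibitem{KF} M.~I. Kadets and V.~P. Fonf, \emph{Subspaces of $\ell_1$ with strictly
convex norm}, Math. Notes 33 (1983), 213--215.

\bibitem{KLM} V.~Kadets, G.~L\'opez and M.~Mart\'{\i}n, \emph{Some geometric
properties of Read's space}, J. Funct. Anal. 274 (2018), 889--899.

\bibitem{Klee} V.~Klee, \emph{Polyhedral sections of convex bodies}, Acta Math. 103
(1960), 243--267.

\bibitem{KM} J.-L. Krivine and B.~Maurey, \emph{Espaces de Banach stables}, Israel
J. Math. 39 (1981), 273--295.

\bibitem{Lin} J.~Lindenstrauss, \emph{Notes on Klee's paper ``Polyhedral sections
of convex bodies''}, Israel J. Math. 4 (1966), 235--242.

\bibitem{OS} E.~Odell and Th.~Schlumprecht, \emph{The distortion problem}, Acta
Math. 173 (1994), 259--281.

\bibitem{Read} C.~J. Read, \emph{Banach spaces with no proximinal subspaces of
codimension 2}, Israel J. Math. 223 (2018), 493--504.

\end{thebibliography}
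\end{document}
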